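\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{exm}[dfn]{Example}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Solitons in Mealy Automata with Four or More States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soliton Mealy automata over a 2-letter alphabet have been classified up to three states. We carry out the classification for four states. For every $n$, the $n$-state automata with the key properties of the box--ball system (BBS) are equinumerous with the indecomposable permutations of $n$ letters, so there are 13 with four states. We prove that exactly seven of the 13 have elastic scattering that is independent of the order of collisions. Four of these seven have more than one speed. One is the BBS with a carrier, and the other three belong to infinite families, which we show to be soliton automata for every number of states.
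\end{abstract}
\noindent{\it Keywords\/}: Soliton, Mealy automata, box--ball system, factorized scattering

\section{Introduction}
The box--ball system \cite{TS90} with a carrier of capacity $k$ \cite{TM97}, written BBS-C($k$), is a Mealy automaton with $k+1$ states. Continuing \cite{T18,Y06}, Maeno, Tsujimoto and Yura \cite{MTY} searched by computer for automata with the same key properties. With three states they found BBS-C(2), BBS-S(2) and BBS-V(2). They linearized the second and related the third to the ultradiscrete Lotka--Volterra equation. Kanazawa and Nakabayashi \cite{KN26} later studied the invariant measures and phase shifts of these three models. For four or more states, \cite{MTY} reports that some candidates are not solitonic and leaves their analysis open.

In this paper, we first describe and count the candidates for every number of states (Theorem~\ref{thm:count}). We then decide which of the 4-state candidates are soliton automata (Theorem~\ref{thm:main}). Besides the separation into solitary waves required in \cite{MTY}, we require that collisions be elastic and that their order not matter. Up to three states all three conditions hold for every candidate, but with four states the added conditions can fail. Finally, we prove all three conditions for infinite families BBS-R($k$), BBS-S($k$) and BBS-V($k$) (Corollary~\ref{cor:R} and Theorem~\ref{thm:SV}). No computer search is used.

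\section{Mealy Automata}
Let $S=\{0,1\}$. A Mealy automaton $\mathscr A=(Q,S,\varphi,\psi)$ has a finite state set $Q$, a transition function $\varphi:Q\times S\to Q$ and an exit function $\psi:Q\times S\to S$. It is {\it transitive} if every state can be reached from every other, and {\it minimal} if any two states give different outputs on some word. We identify automata that differ only in the names of their states.

\begin{dfn}\label{def:type}
The automaton $\mathscr A$ is {\it of BBS type} if it has the following properties.
\begin{enumerate}
\item It is {\it bijective}: $(\varphi,\psi)$ is a permutation of $Q\times S$.
\item It is {\it particle-preserving}: there is a real weight $w$ on $Q$ with $w(q)+s=w(\varphi(q,s))+\psi(q,s)$ for all $(q,s)$.
\item It is {\it locally interacting}: there is a state $q_0$ with $\varphi(q_0,0)=q_0$, and every state is led to $q_0$ by a string of $0$s.
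\end{enumerate}
\end{dfn}
These are the properties used in \cite{MTY}, with a single vacuum state as in \cite{KN26}. A periodic vacuum is treated in Remark~\ref{rem:periodic}.

Normalize $w(q_0)=0$. Reading $0$ lowers the weight by $0$ or $1$ and eventually leads to $q_0$. Hence the weights fill an interval $\{0,\dots,K\}$, and $w(q)$ is the number of balls held by the carrier. Let $Q_j$ be the set of states of weight $j$, and call $(n_0,\dots,n_K)$, with $n_j=|Q_j|$, the {\it profile}. Put
\[
L_j=(Q_j\times\{0\})\cup(Q_{j-1}\times\{1\})\qquad(0\le j\le K+1).
\]

\begin{pro}\label{pro:structure}
An automaton with weight classes $Q_0,\dots,Q_K$ is of BBS type if and only if $n_0=1$, the map $(\varphi,\psi)$ permutes each $L_j$, and for $j\ge1$ this permutation has no cycle inside $Q_j\times\{0\}$. Every automaton of BBS type is transitive and minimal.
\end{pro}
\begin{proof}
Properties 1 and 2 say that each $L_j$ is permuted. On a cycle of the map $q\mapsto\varphi(q,0)$, the weight is constant and the output is $0$. These cycles are therefore the cycles of $(\varphi,\psi)$ inside the sets $Q_j\times\{0\}$. Property 3 says that the loop at $q_0$ is the only one. Since $L_0=Q_0\times\{0\}$, the first assertion follows.

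The transition graph is connected, and each vertex has two incoming and two outgoing edges. Hence it is strongly connected. The input $0^{|Q|-1}$ leads any state $q$ to $q_0$. By bijectivity, $q$ can be recovered from the output by running backwards from $q_0$. This proves minimality.
\end{proof}

A permutation of $\{1,\dots,n\}$ is {\it indecomposable} if it preserves no set $\{1,\dots,m\}$ with $1\le m<n$. The numbers of such permutations are $1,1,3,13,71,461,\dots$, and they are asymptotic to $n!$ \cite{C72}.

\begin{thm}\label{thm:count}
The number of automata of BBS type with profile $(1,n_1,\dots,n_K)$ is
\begin{equation}\label{eq:count}
n_K!\prod_{j=1}^{K}\frac{n_{j-1}\,(n_{j-1}+n_j-1)!}{n_j!}.
\end{equation}
The total number with $n$ states is the number of indecomposable permutations of $n$ letters.
\end{thm}
\begin{proof}
For $1\le j\le K$, an allowed permutation of $L_j$ is obtained by choosing a permutation of $Q_{j-1}\times\{1\}$ and inserting the other $n_j$ elements into its cycles one at a time. This can be done in $n_{j-1}(n_{j-1}+n_j-1)!$ ways. The permutation of $L_{K+1}$ is arbitrary. Renaming the states within each $Q_j$ is a free action, because every state is reachable from $q_0$. Dividing by $\prod n_j!$ gives \eqref{eq:count}.

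For a permutation $\rho$, put $N_{-1}=0$, $N_0=1$ and $N_j=\max\rho(\{1,\dots,N_{j-1}\})$ for $j\ge1$. Then $\rho$ is indecomposable exactly when $N_0<N_1<\dots<N_K=n$ for some $K$. Fix the numbers $n_j=N_j-N_{j-1}$. For $j=1,\dots,K$ in turn, the $n_{j-1}$ values of $\rho$ on $(N_{j-2},N_{j-1}]$ are chosen among the $n_{j-1}+n_j$ unused values not exceeding $N_j$, and they must include $N_j$. The number of choices is the $j$th factor of the product in \eqref{eq:count}. The remaining values are placed in $n_K!$ ways.
\end{proof}

The profile $(1,\dots,1)$ gives only BBS-C($n-1$). The profile $(1,k)$ gives the following $k!$ carriers of capacity one.

\begin{dfn}
For a permutation $\sigma$ of $\{1,\dots,k\}$, let $\mathrm P_\sigma$ be the automaton with $(q_0,0)\mapsto(q_0,0)$ and
\[
(q_0,1)\mapsto(q_1,0)\mapsto\cdots\mapsto(q_k,0)\mapsto(q_0,1),\qquad (q_i,1)\mapsto(q_{\sigma(i)},1)\quad(1\le i\le k).
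\]
We call it BBS-V($k$) if $\sigma(i)=i$, BBS-S($k$) if $\sigma(i)\equiv i+1\pmod k$, and BBS-R($k$) if $\sigma(i)=k+1-i$.
\end{dfn}
For $k=2$, BBS-V(2) and BBS-S(2) are the automata of \cite{MTY}, and BBS-R(2) equals BBS-S(2). For $k=1$, all three are the shift BBS-C(1).

\section{Soliton Automata}
\subsection{Time evolution and scattering}
Let $\Omega$ be the set of finite subsets of $\Z$, regarded as sets of occupied boxes, and let $\tau$ be the translation by one box to the right. Reading $x\in\Omega$ from the left with initial state $q_0$ gives $Tx\in\Omega$. If $x$ lies to the left of $y$ with at least $|Q|-1$ vacant boxes between them, then
\begin{equation}\label{eq:local}
T(x\cup y)=Tx\cup Ty.
\end{equation}
By Proposition~\ref{pro:structure}, the inverse of $(\varphi,\psi)$ is again of BBS type. We call it the {\it mirror} of $\mathscr A$. Read from right to left, it undoes $T$. In particular, $T$ is a bijection.

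\begin{dfn}
A non-empty $u\in\Omega$ is a {\it solitary wave} of speed $l/m$ if $T^mu=\tau^lu$ with $m\ge1$. A {\it wave family} $\mathbf u=(u_v)$ is a finite collection of solitary waves $u_v$ with distinct speeds $v$.
\end{dfn}
The waves $T^tu_v$ are far apart when $|t|$ is large. By \eqref{eq:local}, there are therefore unique states $W_\pm(\mathbf u)$ such that
\[
T^tW_\pm(\mathbf u)=\bigcup_vT^tu_v\qquad\text{for all large }\pm t .
\]
Both maps $W_\pm$ are injective, because $T^tu_v$ is the part of this state near the box $vt$. Let $D_v$ be the operation on wave families that replaces $u_v$ by $Tu_v$ and leaves the other waves unchanged.

\begin{dfn}\label{def:soliton}
An automaton of BBS type is a {\it soliton automaton} if the following conditions hold.
\begin{itemize}
\item[(S1)] {\it Resolution.} The maps $W_+$ and $W_-$ are onto $\Omega$. We then call $\mathcal S=W_+^{-1}W_-$ the scattering map.
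\item[(S2)] {\it Elasticity.} The families $\mathbf u$ and $\mathcal S\mathbf u$ have the same number of balls at each speed.
\item[(S3)] {\it Factorization.} There is an $M\ge1$ such that $\mathcal S$ commutes with $D_v^M$ for every $v$.
\end{itemize}
\end{dfn}
Condition (S1) implies the definition in \cite[Definition~3.11]{MTY}. Condition (S3) is a form of the Yang--Baxter property: delaying one incoming wave may change the order of the collisions, but its only effect on the outcome is the same delay. Each condition holds for an automaton if and only if it holds for its mirror.

\subsection{Two criteria}
The first criterion is the commuting-flow argument used for the BBS in \cite{FOY}.

\begin{lem}\label{lem:flow}
Assume (S1). Let $\Theta:\Omega\to\Omega$ preserve the number of balls and commute with $T$ and $\tau$. Suppose that $\Theta(x\cup y)=\Theta x\cup\Theta y$ whenever $x$ lies to the left of $y$ by more than a fixed distance. Then $\mathcal S$ commutes with the map $(u_v)\mapsto(\Theta u_v)$.
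\end{lem}
\begin{proof}
Each $\Theta u_v$ is a solitary wave of speed $v$. For large $\pm t$ we have $T^t\Theta W_\pm(\mathbf u)=\Theta\bigcup_v T^tu_v=\bigcup_v T^t\Theta u_v$. Hence $\Theta W_\pm(\mathbf u)=W_\pm((\Theta u_v))$.
\end{proof}

\begin{exm}\label{ex:C}
We recall the known facts about the evolutions $T_j$ of BBS-C($j$) \cite{FOY,KOSTY06,IKT}. They commute with each other and conserve the soliton lengths. Under $T_k$, every state separates as $t\to\pm\infty$ into waves of speeds $v\in\{1,\dots,k\}$. The wave of speed $v$ consists of the solitons of length $l$ with $\min(l,k)=v$, and $T_j$ translates it by $\min(j,v)$ for $j\le k$. Thus (S1) and (S2) hold for BBS-C($k$). The matrix $(\min(j,v))_{j,v\le k}$ has determinant one. By Lemma~\ref{lem:flow}, $\mathcal S$ commutes with the translation of any single wave, and (S3) follows.
\end{exm}

\begin{lem}\label{lem:single}
Suppose that $\min Tx=\min x+v$ for every non-empty $x$, with a fixed $v$. Then every non-empty state is a solitary wave of speed $v$. In particular, $\mathscr A$ is a soliton automaton.
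\end{lem}
\begin{proof}
Put $U=\tau^{-v}T$. We prove by induction on $N$ that every $x$ with $N$ balls is periodic under $U$, and that $\max U^tx\le\max x+\ell_N$ for all $t$, with a constant $\ell_N$. The case $N=1$ is clear. Let $g=|Q|+\max_{N'<N}\ell_{N'}$.

Suppose that the orbit of $x$ contains a state $y\cup z$ with $\min z-\max y\ge g$. Since $U$ fixes the leftmost ball of $z$, \eqref{eq:local} gives $U^t(y\cup z)=U^ty\cup U^tz$ for all $t\ge0$. The orbit is then periodic, and the bound for $x$ follows from the bound on the orbit of $z$.

Otherwise, all states in the orbit have the same leftmost ball and have diameter less than $Ng$. The orbit is then finite, hence periodic, and the bound holds with $Ng$.
\end{proof}

\section{Classification of the 4-state Mealy automata over a 2-letter alphabet}
By \eqref{eq:count}, the profiles $(1,3)$, $(1,2,1)$, $(1,1,2)$ and $(1,1,1,1)$ contribute $6$, $4$, $2$ and $1$ automata. They are listed in Table~\ref{tab} in this order. Within each profile, the names of the states are determined by the weights and by the entries common to all rows, so the rows are distinct automata.

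\begin{table}[ht]\centering
\begin{tabular}{l|c|cccccc|l}
&$k,\ l$&$q_1,0$&$q_1,1$&$q_2,0$&$q_2,1$&$q_3,0$&$q_3,1$&\\\hline
BBS-V(3)&6627, 23&2/0&1/1&3/0&2/1&0/1&3/1&soliton\\
BBS-S(3)&6897, 23&2/0&2/1&3/0&3/1&0/1&1/1&soliton\\
BBS-R(3)&7137, 23&2/0&3/1&3/0&2/1&0/1&1/1&soliton\\
$\mathrm P_{213}$&6867, 23&2/0&2/1&3/0&1/1&0/1&3/1&inelastic\\
$\mathrm P_{132}$&6642, 23&2/0&1/1&3/0&3/1&0/1&2/1&inelastic\\
$\mathrm P_{312}$&7122, 23&2/0&3/1&3/0&1/1&0/1&2/1&inelastic\\\hline
$\mathrm G_1$&6939, 15&2/0&3/0&0/1&1/1&2/1&3/1&soliton\\
$\mathrm G_2$&6951, 15&2/0&3/0&0/1&2/1&1/1&3/1&soliton\\
$\mathrm G_3$&6459, 27&2/0&1/1&0/1&3/0&2/1&3/1&soliton\\
$\mathrm G_4$&6711, 27&2/0&2/1&0/1&3/0&1/1&3/1&order-dependent\\\hline
$\mathrm H_1$&4839, 39&0/1&2/0&3/0&2/1&1/1&3/1&inelastic\\
$\mathrm H_2$&4854, 39&0/1&2/0&3/0&3/1&1/1&2/1&inelastic\\\hline
BBS-C(3)&4731, 43&0/1&2/0&1/1&3/0&2/1&3/1&soliton
\end{tabular}
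\caption{The 4-state automata of BBS type, with their numbers MA-$[4,2,k,l]$ in the notation of \cite{MTY}. An entry $j/s$ means next state $q_j$ and output $s$. In every row, $(q_0,0)\mapsto(q_0,0)$ and $(q_0,1)\mapsto(q_1,0)$. The subscript of $\mathrm P$ is $\sigma(1)\sigma(2)\sigma(3)$.}
\label{tab}
\end{table}

\begin{thm}\label{thm:main}
There are exactly seven 4-state soliton automata:
\[
\text{BBS-C(3)},\quad\text{BBS-V(3)},\quad\text{BBS-S(3)},\quad\text{BBS-R(3)},\quad\mathrm G_1,\quad\mathrm G_2,\quad\mathrm G_3 .
\]
In the last three, every non-empty state is a solitary wave of speed two.
\end{thm}
BBS-C(3) is covered by Example~\ref{ex:C}, and the next three automata are treated in Sections~\ref{sec:R} and~\ref{sec:SV}. We deal with the remaining nine here.

\subsection{Automata with a single speed}
In $\mathrm G_1$ and $\mathrm G_2$, the leftmost ball leads to $q_1$. This state outputs $0$ and leads to $q_2$ or $q_3$, and both of these output $1$ whatever the input. Thus $\min Tx=\min x+2$, and Lemma~\ref{lem:single} applies. Exchanging $q_1$ and $q_2$ shows that $\mathrm G_3$ is the mirror of $\mathrm G_2$.

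\subsection{Inelastic collisions}
Each arrow below is one application of $T$. For each automaton we list some solitary waves over a full period, and then a collision. The collision starts with waves that are separated by at least three vacant boxes at that time and at all earlier times. It ends with waves that remain so separated at all later times. Both facts can be read off from the periods. By \eqref{eq:local}, these are the incoming and outgoing wave families.

\medskip\noindent{\it Case $\mathrm P_{213}$.} There are waves of speeds $3$, $2$ and $3/2$:
\[
\{0\}\to\{3\},\quad\{0,1\}\to\{1,3\}\to\{3,6\}\to\{6,7\},\quad\{0,1,3\}\to\{1,3,4\}\to\{3,4,6\}.
\]
In the orbit
\[
\{0,4,6,7\}\to\{3,6,7,9\}\to\{6,7,8,12\}\to\{7,8,11,15\}\to\{8,10,14,18\},
\]
the incoming waves $\{0\}$ and $\{4,6,7\}$ have speeds $3$ and $3/2$. The outgoing waves $\{8,10\}$ and $\{14,18\}$ have speeds $2$ and $3$. The mirror of $\mathrm P_{213}$ is $\mathrm P_{132}$, as is seen by exchanging $q_1$ and $q_3$.

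\medskip\noindent{\it Case $\mathrm P_{312}$.} There are waves of speeds $3$, $1$, $5/2$ and $7/3$:
\begin{gather*}
\{0\}\to\{3\},\qquad\{0,1\}\to\{1,2\},\qquad\{0,2\}\to\{2,5\}\to\{5,7\},\\
\{0,2,4\}\to\{2,4,7\}\to\{4,7,9\}\to\{7,9,11\}.
\end{gather*}
In the orbit
\begin{align*}
&\{0,2,4,8,9\}\to\{2,4,7,9,10\}\to\{4,7,9,10,13\}\to\{7,9,10,13,15\}\\
&\quad\to\{9,10,11,15,18\}\to\{10,11,13,18,20\}\to\{11,12,16,20,23\}\\
&\quad\to\{12,13,19,23,25\}\to\{13,14,22,25,28\}\to\{14,15,25,27,31\},
\end{align*}
the incoming speeds are $7/3$ and $1$. The outgoing speeds are $1$, $5/2$ and $3$.

\medskip\noindent{\it Cases $\mathrm H_1$ and $\mathrm H_2$.} Both have waves of speeds $1$, $3$ and $5/2$:
\[
\{0\}\to\{1\},\qquad\{0,1\}\to\{3,4\},\qquad\{0,1,3,4\}\to\{3,4,5,6\}\to\{5,6,8,9\}.
\]
In addition, $\mathrm H_2$ has the wave $\{0,1,2\}\to\{2,3,4\}$ of speed $2$. In both automata, incoming waves of speeds $5/2$ and $1$ evolve as
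\[
\{0,1,3,4,8\}\to\{3,4,5,6,9\}\to\{5,6,8,11,12\}.
\]
The orbit continues as follows:
\begin{align*}
\mathrm H_1:&\quad\to\{8,9,10,14,15\}\to\{10,12,13,17,18\}\to\{11,15,16,20,21\},\\
\mathrm H_2:&\quad\to\{8,10,12,13,14\}\to\{9,11,14,15,16\}\to\{10,12,16,17,18\}.
\end{align*}
The outgoing speeds are $1$ and $3$ for $\mathrm H_1$, and $1$ and $2$ for $\mathrm H_2$.

Hence none of these five automata is a soliton automaton.

\subsection{Dependence on the order of collisions}
The automaton $\mathrm G_4$ has waves of speeds $1$, $2$ and $3$, whose positions at time $t$ are
\[
\{a+t,\,a+t+1\},\qquad\{b+2t\},\qquad\{c+3t,\,c+3t+2\}.
\]
Up to translations in space and time, there are four collisions between two of them. They change the labels $a,b,c$ as follows.
\begin{itemize}
\item Speeds $3$ and $2$: $(c,b)\mapsto(c+3,b-4)$, since
\[\{0,2,6\}\to\{3,5,8\}\to\{6,9,11\}\to\{8,12,14\}.\]
\item Speeds $2$ and $1$: $(b,a)\mapsto(b+4,a)$, since
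\[\{0,4,5\}\to\{2,5,6\}\to\{4,6,7\}\to\{7,8,10\}\to\{8,9,12\}\to\{9,10,14\}.\]
\item Speeds $3$ and $1$, with $a-c$ even: $(c,a)\mapsto(c+3,a-2)$, since
\[\{0,2,6,7\}\to\{3,5,7,8\}\to\{6,7,9,11\}\to\{7,8,12,14\}.\]
\item Speeds $3$ and $1$, with $a-c$ odd: $(c,a)\mapsto(c+3,a)$, since
\begin{align*}
&\{0,2,7,8\}\to\{3,5,8,9\}\to\{6,9,10,12\}\to\{8,10,11,14\}\\
&\quad\to\{11,12,15,17\}\to\{12,13,18,20\}.
\end{align*}
\end{itemize}
Now take all three waves, with $a=c=0$ and $|b|$ large. They meet in separate pairwise collisions near the times $b$, $0$ and $-b$. If $b<0$, the fastest wave first meets the wave of speed $2$. It then meets the slowest wave with $a-c$ odd, and the final value of $a$ is $0$. If $b>0$, the fastest wave meets the slowest wave with $a-c$ even, and the final value of $a$ is $-2$.

For any $M$ and large $r$, the incoming families with $b=\pm2Mr$ differ by a power of $D_2^M$, yet their outgoing waves of speed $1$ are different. So $\mathrm G_4$ is not a soliton automaton.

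\begin{rem}\label{rem:periodic}
The definition of local interaction in \cite{MTY}, read with a fixed initial state, also permits a vacuum cycle of length $p>1$. The rule then depends on the position of the box modulo $p$. With four states, this adds just one transitive minimal automaton.

Indeed, the states fall into $p$ classes that are visited cyclically, and by bijectivity the classes have equal sizes. If $p=4$, the automaton copies its input and is not minimal. If $p=2$, weight preservation and transitivity force each class to consist of one state of weight $0$ and one of weight $1$. Each class then either copies the letter or exchanges it with the load. Two copying classes are not transitive, and two exchanging classes are not minimal. In the remaining automaton, the balls on one sublattice move by two boxes and the others stay, without any interaction.
\end{rem}

\section{Linearization of BBS-R($k$)}\label{sec:R}
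In this section, we linearize BBS-R($k$) by iterating the pairing of balls that is used for BBS-S(2) in \cite{MTY}. We write $\sqcup$ and $\setminus$ for the sum and difference of multisets.

\subsection{Run coordinates}
For $x=\{x_1<\dots<x_N\}$, let $\xi(x)$ be the multiset $\{x_i-i\}$. The map $\xi$ is a bijection from $\Omega$ to the finite multisets of integers, and it commutes with $\tau$. If $\max X\le\min Y$, then
\begin{equation}\label{eq:concat}
\xi^{-1}(X\sqcup Y)=\xi^{-1}(X)\cup\tau^{|X|}\xi^{-1}(Y).
\end{equation}
If $m$ has multiplicity $a_m$ in $\xi(x)$, then $x$ is the concatenation of the words $1^{a_m}0$. We call $1^{a_m}0$ the $m$th {\it run}.

\begin{lem}\label{lem:run}
For any $\mathrm P_\sigma$, let $c_m\in\{0,1\}$ be the load of the carrier as it enters the $m$th run. Then $m+1$ has multiplicity $a_m+c_m-c_{m+1}$ in $\xi(Tx)$.
\end{lem}
\begin{proof}
Put $a'_m=a_m+c_m-c_{m+1}$. The output on the $m$th run is $0^{1-c_m}1^{a'_m}0^{c_{m+1}}$. The whole output is therefore the concatenation of the words $0\,1^{a'_m}$, which shifts the index by one.
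\end{proof}

\subsection{Bijection and linearization}
Write $\xi(x)=Y\sqcup Y\sqcup\varepsilon$, where $Y$ is a multiset and $\varepsilon\in\Omega$. In other words, $\varepsilon$ is the set of $m$ for which $a_m$ is odd. Define
\[
\Phi_1(x)=x,\qquad\Phi_k(x)=(Y,\Phi_{k-1}(\varepsilon))\quad(k\ge2).
\]
Then $\Phi_k$ commutes with $\tau$. It is a bijection from $\Omega$ to the tuples $(Y_1,\dots,Y_k)$ in which $Y_1,\dots,Y_{k-1}$ are finite multisets and $Y_k$ is a finite set.

\begin{thm}\label{thm:R}
For BBS-R($k$), if $\Phi_k(x)=(Y_1,\dots,Y_k)$, then
\[
\Phi_k(T^tx)=(\tau^{t}Y_1,\tau^{2t}Y_2,\dots,\tau^{kt}Y_k)\qquad(t\in\Z).
\]
\end{thm}
\begin{proof}
The case $k=1$ is clear, so let $k\ge2$. The carrier enters a run either in $q_0$, which we label $0$, or in $q_{i+1}$ with $1\le i\le k-1$, which we label $i$. Since $\sigma$ is an involution, the next label depends only on the present label and the parity of $a_m$:
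\begin{align*}
a_m\text{ even}:&\quad0\mapsto0,\qquad i\mapsto i+1\ \ (1\le i<k-1),\qquad k-1\mapsto0,\\
a_m\text{ odd}:&\quad0\mapsto1,\qquad i\mapsto k-i\ \ (1\le i\le k-1).
\end{align*}
These are the transitions of BBS-R($k-1$) on the letter $a_m\bmod2$, and $c_m$ is the weight of its state. Its output letter is therefore $(a_m\bmod2)+c_m-c_{m+1}$. By Lemma~\ref{lem:run}, $T$ sends $(Y,\varepsilon)$ to $(\tau Y,\tau T'\varepsilon)$, where $T'$ is the evolution of BBS-R($k-1$). The theorem follows by induction.
\end{proof}

\begin{cor}\label{cor:R}
BBS-R($k$) is a soliton automaton with speeds $1,\dots,k$.
\end{cor}
\begin{proof}
For each non-empty $Y_j$, let $u_j=\Phi_k^{-1}(\emptyset,\dots,Y_j,\dots,\emptyset)$, so that $Tu_j=\tau^ju_j$. Suppose that the $Y_j$ are sufficiently far apart. Then \eqref{eq:concat} and induction on $k$ give
\[
\Phi_k^{-1}(Y_1,\dots,Y_k)=\bigcup_j\tau^{e_j}u_j,
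\]
where the integers $e_j$ depend only on the sizes of the $Y_i$ and on their order along the line. Applying this to $(\tau^{jt}Y_j)$ as $t\to\pm\infty$ proves (S1). It also shows that $\mathcal S$ translates each wave by an amount that depends only on the numbers of balls in the waves. This gives (S2), and (S3) with $M=1$.
\end{proof}

\begin{exm}
For $k=3$ and $x=\{0,4,6,9,10\}$, we have $\Phi_3(x)=(\{5\},\{0\},\{-2\})$. Hence $T^{10}x=\Phi_3^{-1}(\{15\},\{20\},\{28\})=\{16,17,24,26,36\}$. The waves $1$, $101$ and $11$, of speeds $3$, $2$ and $1$, have reversed their order.
\end{exm}

\section{Integrability of BBS-S($k$) and BBS-V($k$)}\label{sec:SV}
In this section, we treat both families at once for $k\ge2$, by constructing conserved quantities and commuting flows. The conserved quantities are of Greene--Kleitman type \cite{GK76}; see \cite{LLPS} for their analogues in the BBS. Solitons whose speed is inversely proportional to their size, as below, also occur in \cite{Y06,GIP}.

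\subsection{A common description}
In case S, let $X\subset\Z$ be a finite set and put $d=k$. In case V, let $X$ be a finite multiset and put $d=k-1$. Call $I(y)=\{y-k+1,\dots,y\}$ a {\it window}.

\begin{dfn}
For $j\ge0$, let $A_j(X)$ be the sub-multiset $A$ of $X$ such that
\begin{itemize}
\item[(a)] every window contains at most $j$ elements of $A$, and
\item[(b)] $I(y)$ contains exactly $j$ elements of $A$ for every $y\in X\setminus A$.
\end{itemize}
Define $\Theta_jX=(X\setminus A_j(X))\sqcup\tau^dA_j(X)$.
\end{dfn}
Conditions (a) and (b) determine $A$ uniquely: at each site, from left to right, one selects as many elements as (a) allows. In case S, $\Theta_jX$ is again a set, because $a\in A$ and $a+k\in X$ imply $a+k\in A$.

A {\it chain} is a set whose elements differ by at least $k$. The set $\Pi=A_1(X)=\{p_1<\dots<p_m\}$ is the greedy chain of $X$ from the left. The {\it blocks} $B_h=X\cap[p_h,p_h+k-1]$ partition $X$. In both cases,
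\begin{equation}\label{eq:block}
B_h\setminus\{p_h\}\subset I(p_h+d).
\end{equation}

\begin{pro}
For BBS-S($k$), $T=\Theta_1$. For BBS-V($k$), $\xi T=\tau\Theta_1\xi$.
\end{pro}
\begin{proof}
In BBS-S($k$), a carrier that takes a ball at $p$ reaches $p+k$ in state $q_k$ and leaves the boxes in between unchanged. It drops the ball if that box is vacant. Otherwise it passes to $q_1$, which amounts to exchanging its ball with the one in the box. So every ball of $\Pi$ moves by $k$.

In BBS-V($k$), an empty carrier entering a run with $a_m>0$ takes a ball and drops it at the end of run $m+k-1$. It is empty again when it enters run $m+k$. The claim follows from Lemma~\ref{lem:run}.
\end{proof}

\subsection{Conserved quantities and resolution}
\begin{lem}\label{lem:greedy}
The number $|A_j(X)|$ is the largest size of a sub-multiset of $X$ satisfying (a). Moreover, $A_j(X)=\Pi\sqcup A_{j-1}(X\setminus\Pi)$ for $j\ge1$.
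\end{lem}
\begin{proof}
Let $Y\subset X$ satisfy (a). We show by induction on $y$ that $Y$ has no more elements $\le y$ than $A_j(X)$ has. If all elements of $X$ at $y$ belong to $A_j(X)$, this follows from the statement for $y-1$. Otherwise it follows from (b) and the statement for $y-k$. For the second assertion, the right-hand side satisfies (a) and (b).
\end{proof}

\begin{pro}\label{pro:cons}
The inverse of $\Theta_1$ is its reflection, and $|A_j(\Theta_1X)|=|A_j(X)|$ for every $j$.
\end{pro}
\begin{proof}
By \eqref{eq:block}, $\tau^d\Pi$ is the greedy chain of $\Theta_1X$ from the right. This gives the first assertion. By Lemma~\ref{lem:greedy}, $|A_j|$ is invariant under reflection. Removing $\tau^d\Pi$ from $\Theta_1X$ leaves $X\setminus\Pi$. The same lemma, applied from the right and from the left, gives $|A_j(\Theta_1X)|=|\Pi|+|A_{j-1}(X\setminus\Pi)|=|A_j(X)|$.
\end{proof}

\begin{pro}\label{pro:res}
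For all large $t$, $\Theta_1^tX$ is a union of far separated groups $X_l$ with the following properties. The group $X_l$ consists of $m_l$ blocks of size $l$, and
\begin{equation}\label{eq:free}
\Theta_1^lX_l=\tau^dX_l,\qquad\Theta_jX_l=\Theta_1^{\min(j,l)}X_l .
\end{equation}
The numbers $m_l$ are determined by $|A_j(X)|=\sum_l\min(j,l)\,m_l$.
\end{pro}
\begin{proof}
The number $m=|A_1(X)|$ of blocks is conserved. Put $B'_h=(B_h\setminus\{p_h\})\sqcup\{p_h+d\}$. These multisets partition $\Theta_1X$, and they lie in the disjoint windows $I(p_h+d)$. By induction on $h$, the $h$th block of $\Theta_1X$ starts at or after $\min B'_h$, and so the first $h$ blocks of $\Theta_1X$ contain $B'_1,\dots,B'_h$.

Thus the number of elements in the first $h$ blocks never decreases with time. It is bounded, so it is eventually constant for every $h$. From then on, each block evolves by itself: its least element $p$ is replaced by $p+d$, which becomes its greatest element. A block of size $l$ is translated by $d$ in $l$ steps. Blocks of different sizes therefore drift apart, and we obtain the groups $X_l$ and the first equation of \eqref{eq:free}.

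For $i\le l$, let $C_i$ consist of the $i$th smallest element of each block of $X_l$. It is the greedy chain of $\Theta_1^{i-1}X_l$, and in particular it is a chain. Hence it is also the greedy chain of $X_l\setminus(C_1\sqcup\dots\sqcup C_{i-1})$. Lemma~\ref{lem:greedy} gives $A_j(X_l)=C_1\sqcup\dots\sqcup C_{\min(j,l)}$. This proves the second equation of \eqref{eq:free} and, with Proposition~\ref{pro:cons}, the formula for $|A_j(X)|$. Taking second differences in $j$ recovers the $m_l$.
\end{proof}

\subsection{Commuting flows}
\begin{pro}\label{pro:comm}
For every $j\ge1$, $\Theta_j\Theta_1=\Theta_1\Theta_j$.
\end{pro}
\begin{proof}
Put $A=A_j(X)$ and $Z=X\setminus A$, and recall that $\Pi\subset A$. Starting from $r_0=-\infty$, define $r_1,\dots,r_m$ as follows. If $Z\cap B_h$ has an element $\ge r_{h-1}+k$, let $r_h$ be the least such element and call $h$ {\it special}. Otherwise put $r_h=p_h+d$. Then $p_h\le r_h\le p_h+d$, and $\Pi'=\{r_1,\dots,r_m\}$ is a chain contained in $Z\sqcup\tau^d\Pi$.

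{\it Step 1.} Every $a\in A\cap B_h$ satisfies $a\le r_h$, with strict inequality in case S. If $h$ is special, then $|A\cap B_h|=j$.

This is clear if $h$ is not special. For special $h$ we use induction. By (b), $I(r_h)$ contains $j$ elements of $A$. They exceed $r_h-k\ge r_{h-1}$, so they are not in earlier blocks, and therefore they lie in $B_h$. By (a), $B_h$ contains no other element of $A$. In case S they differ from $r_h$, because $X$ is a set.

{\it Step 2.} $A_1(\Theta_jX)=\Pi'$.

Since $\Pi'$ is a chain in $\Theta_jX=Z\sqcup\tau^dA$, it suffices to show that $I(y)$ meets $\Pi'$ for every $y\in\Theta_jX$. First let $y\in Z\cap B_h$. If $y<r_{h-1}+k$, then $r_{h-1}\in I(y)$, because $r_{h-1}\le p_h\le y$. Otherwise $p_h\le r_h\le y$, and $r_h\in I(y)$. Next let $y=a+d$ with $a\in A\cap B_h$. Step 1 gives $r_h\le y<r_h+k$.

{\it Step 3.} $A_j(\Theta_1X)=(A\setminus\Pi)\sqcup\Pi'$.

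The right-hand side is contained in $\Theta_1X=(A\setminus\Pi)\sqcup Z\sqcup\tau^d\Pi$. It satisfies (a), because $A\setminus\Pi=A_{j-1}(X\setminus\Pi)$ and $\Pi'$ is a chain. To check (b), let $y$ be one of the remaining elements. Then either $y\in Z$, or $y=p_h+d$ with $h$ special. By Step 2, $I(y)$ meets $\Pi'$. It also contains at least $j-1$ elements of $A\setminus\Pi$. For $y\in Z$ this follows from (b) for $A$, and for $y=p_h+d$ it follows from Step 1 and \eqref{eq:block}.

By Steps 2 and 3, the multisets $\Pi\sqcup A_j(\Theta_1X)$ and $A\sqcup A_1(\Theta_jX)$ are equal. Denote them by $C$. As multiplicity functions, both $\Theta_j\Theta_1X$ and $\Theta_1\Theta_jX$ equal $X-C+\tau^dC$.
\end{proof}

\begin{thm}\label{thm:SV}
BBS-S($k$) and BBS-V($k$) are soliton automata for every $k\ge2$. Their speeds are $k/l$ with $1\le l\le k$, and $1+(k-1)/l$ with $l\ge1$, respectively.
\end{thm}
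\begin{proof}
By Proposition~\ref{pro:res}, every state separates as $t\to+\infty$ into solitary waves with the stated speeds. In case V, we pass from the groups $X_l$ to states by \eqref{eq:concat}. The wave indexed by $l$ has $lm_l$ balls. By Proposition~\ref{pro:cons}, the reflected argument applies as $t\to-\infty$ and gives the same numbers $m_l$. This proves (S1) and (S2).

Regard $\Theta_j$ as a map of $\Omega$, through $\xi$ in case V. It commutes with $\tau$ and, by Proposition~\ref{pro:comm}, with $T$. It acts separately on parts divided by at least $k$ vacant boxes. Let $E_l$ be the operation that applies $\Theta_1$ to the wave indexed by $l$ and to no other. Every solitary wave is its own outgoing wave, so it satisfies \eqref{eq:free}. By Lemma~\ref{lem:flow}, $\mathcal S$ therefore commutes with the bijections
\[
\theta_j=\prod_lE_l^{\min(j,l)}\qquad(j\ge0).
\]
Hence it commutes with $E_l=\theta_l^2\theta_{l-1}^{-1}\theta_{l+1}^{-1}$. Let $v$ be the speed indexed by $l$. In case S, $D_v=E_l$. In case V, $T^d=\tau^d\Theta_1^d=\Theta_1^{l+d}$ on this wave, so $D_v^d=E_l^{l+d}$. Thus (S3) holds, with $M=1$ in case S and $M=k-1$ in case V.
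\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Together with Example~\ref{ex:C}, it also shows that every automaton of BBS type with at most three states satisfies Definition~\ref{def:soliton}.

\begin{rem}\label{rem:312}
Resolution does not imply elasticity, since $\mathrm P_{312}$ satisfies (S1). In this automaton, an empty carrier takes a ball from a run with $a$ balls exactly when $a>0$ and $a\not\equiv2\pmod3$. A carrier entering in $q_i$, for $i=2,3$, drops its ball exactly when $a\equiv i\pmod3$.

Write $a_m=f_m+e_m$, where $f_m$ is the largest of $0,2,5,8,\dots$ not exceeding $a_m$. By Lemma~\ref{lem:run}, $f$ is constant in the frame moving with speed one. The leftmost run with $e_m>0$ loses a ball at each step, so the support of $e$ eventually lies to the right of that of $f$. From then on, $e$ is a binary sequence that evolves by BBS-V(2) in this frame, and it resolves by Theorem~\ref{thm:SV}. The same holds backwards in time, because $\mathrm P_{312}$ is its own mirror.
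\end{rem}

\section{Concluding Remarks}
In this paper, we counted the automata of BBS type for every number of states and determined the 4-state soliton automata. Apart from three automata with a single speed, they are BBS-C(3), BBS-V(3), BBS-S(3) and BBS-R(3). Each of these four belongs to a family with a soliton automaton for every number of states. The other six candidates fail, five through an inelastic collision and one through dependence on the order of collisions.

Our classification is complete for Definition~\ref{def:soliton}. If one asks only for resolution, as in the definition of \cite{MTY}, then our seven automata and $\mathrm P_{312}$ qualify. We have not decided resolution for $\mathrm P_{213}$, $\mathrm P_{132}$, $\mathrm H_1$, $\mathrm H_2$ and $\mathrm G_4$, and we do not know whether all collisions of $\mathrm G_4$ are elastic. It also remains to classify the 71 automata of BBS type with five states, and to find all permutations $\sigma$ for which $\mathrm P_\sigma$ is a soliton automaton.

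\end{document}
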